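\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bv}{{\bf v}}
\newcommand{\te}{\otimes}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sHom}{\mathcal{H}\mathit{om}}

\begin{document}

\title[The Brill-Noether theorem on Hirzebruch surfaces]{A short proof of the Brill-Noether theorem on Hirzebruch surfaces}
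\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Coskun and Huizenga that computes the cohomology of a general stable bundle on a Hirzebruch surface. Rounding the slope produces a direct sum of line bundles, and one formula in terms of this sum covers all cases of the theorem. We also prove the irreducibility theorem of Walter on which the statement rests, by a brief induction on the rank. As further applications, we recover Gaeta-type resolutions and deduce the classification of globally generated characters from the general position theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

G\"ottsche and Hirschowitz \cite{GH} proved that the cohomology of a general stable bundle on $\PP^2$ is concentrated in a single degree. On a Hirzebruch surface, a section on which the bundle is negative can force additional cohomology. Coskun and Huizenga \cite{CH} determined exactly how much. In this paper, we give a simpler proof of their theorem.

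Let $X=\F_e$ be a complex Hirzebruch surface, with ruling $\pi:X\to\PP^1$, fiber class $F$, and a section $E$ with $E^2=-e\leq 0$. For a Chern character $\bv\in K(X)$ of rank $r>0$, put
$$\nu=\frac{c_1(\bv)}{r}\qquad\text{and}\qquad \Delta=\frac{\nu^2}{2}-\frac{\ch_2(\bv)}{r}.$$
Let $\cP_F(\bv)$ be the stack of \emph{prioritary} sheaves of character $\bv$, that is, of torsion-free sheaves $\cV$ with $\Ext^2(\cV,\cV(-F))=0$.

\begin{theorem}[{\cite[Theorems 1.1 and 3.1]{CH}}]\label{thm-main}
Let $\bv$ have positive rank and $\Delta\geq 0$. Then $\cP_F(\bv)$ is nonempty and irreducible, and its general member $\cV$ has the following properties.
\begin{enumerate}
\item If $\nu\cdot F\geq -1$, then $h^2(\cV)=0$. If $\nu\cdot F\leq -1$, then $h^0(\cV)=0$.
\item If $\nu\cdot F\geq -1$ and $\nu\cdot E\geq -1$, then at most one cohomology group of $\cV$ is nonzero.
\item If $\nu\cdot E<-1$, then $H^0(\cV(-E))\cong H^0(\cV)$.
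\item If $\nu\cdot F>-1$, $\nu\cdot E<-1$ and $\chi(\bv)\geq 0$, then $h^0(\cV)$ and $h^1(\cV)$ are both nonzero.
\end{enumerate}
For any ample $H$ such that $\mu_H$-semistable sheaves of character $\bv$ exist, the general such sheaf has the same properties.
\end{theorem}

Our proof rests on one definition. For $0\leq i\leq r-1$, let $L_i$ be the line bundle with
\begin{equation}\label{eq-round}
L_i\cdot F=\left\lfloor \nu\cdot F+\frac{i}{r}\right\rfloor \qquad\text{and}\qquad L_i\cdot E=\left\lfloor \nu\cdot E+\frac{i}{r}\right\rfloor .
\end{equation}
We call $\cW=L_0\oplus\cdots\oplus L_{r-1}$ the \emph{rounding} of $\bv$, and we put $n=\chi(\cW)-\chi(\bv)$. We show that, whatever the slope,
$$h^0(\cV)=\max\{0,\ h^0(\cW)-n\};$$
see Theorem \ref{thm-formula}. Statements (1)--(4) can then be read off from the cohomology of line bundles. In \cite{CH} the Betti numbers are determined by a recursion, which this formula solves.

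The idea of testing cohomology on elementary modifications of a prioritary sum of line bundles is due to Coskun and Huizenga, and $\cW$ is the bundle at which their construction arrives. They reach it by tiling the plane of slopes with parallelograms, cutting these into triangles, and solving a linear system. They then locate the tile separately for each vanishing statement. To treat $\nu\cdot E<-1$, they also introduce a second prioritary condition, follow both conditions through elementary modifications, find the splitting type of the general sheaf on $E$, and induct on twists by $-E$. None of these steps is needed here. The properties of $\cW$ follow because both degrees in \eqref{eq-round} increase with $i$ and vary by at most $1$. The case $\nu\cdot E<-1$ reduces to removing $E$ from the base locus of $\cW$.

The proof in \cite{CH} also quotes Walter's theorem \cite{Walter} that $\cP_F(\bv)$ is irreducible. A reader who grants this theorem will find our whole proof in \S\ref{sec-BN}. In \S\ref{sec-irred} we prove it as well, by splitting off one line bundle at a time. Beyond standard facts about sheaves and their deformations, Theorem \ref{thm-main} then depends only on the connectedness of the Hilbert scheme of points.

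The other two principal results of \cite{CH} also admit short proofs. For Gaeta-type resolutions (Theorem \ref{thm-gaeta}), a second rounding replaces the study of lattice points near a hyperbola. For global generation (Theorem \ref{thm-gg}), we apply the general position theorem to the image of $\PP\cW$. This avoids both Gaeta-type resolutions and the construction of Lazarsfeld-Mukai bundles, and it explains the bound $\chi(\bv)\geq r+2$ in the classification.

Prioritary sheaves were introduced by Hirschowitz and Laszlo \cite{HL}. The case $\chi(\bv)=0$ of Theorem \ref{thm-main} first appeared in \cite{CHweak}. The method of \cite{CH} was developed further in \cite{CHexist}, and was carried to del Pezzo surfaces by Levine and Zhang \cite{LZ}. Goller and Lin \cite[\S 2]{GL} recently proved the vanishing of higher cohomology in a range of $c_2$ using line bundles on curves. Their argument also relies on Walter's theorem.

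\subsection*{Organization of the paper}
In \S\ref{sec-prelim}, we recall the cohomology of line bundles and discuss prioritary sheaves. We compute the Betti numbers in \S\ref{sec-BN} and prove irreducibility in \S\ref{sec-irred}, which completes the proof of Theorem \ref{thm-main}. Resolutions are treated in \S\ref{sec-gaeta} and global generation in \S\ref{sec-gg}.

\section{Preliminaries}\label{sec-prelim}

In this section, we fix notation and record the standard facts that we need.

\subsection{Hirzebruch surfaces}
The \emph{bidegree} of a divisor $D$ is $(x,y)=(D\cdot F,D\cdot E)$. Then $D=xE+(y+ex)F$, so each pair of integers is the bidegree of exactly one line bundle. The classes $F$, $E$ and $K_X$ have bidegrees $(0,1)$, $(1,-e)$ and $(-2,e-2)$, and $D^2=x(2y+ex)$. A line bundle is nef if and only if $x,y\geq 0$, and it is then globally generated.

\begin{lemma}\label{lem-line}
Let $L$ be a line bundle of bidegree $(x,y)$. If $x\leq -1$, then $h^0(L)=0$. If $x\geq -1$, then
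$$h^2(L)=0\qquad\text{and}\qquad h^1(L)=\sum_{j=0}^x\max\{0,\,-y-je-1\}.$$
In particular, $L$ has no higher cohomology if $x,y\geq -1$.
\end{lemma}
\begin{proof}
If $x\leq -1$, then $\pi_*L=0$. If $x\geq -1$, then $R^1\pi_*L=0$ and $\pi_*L=\bigoplus_{j=0}^x\OO_{\PP^1}(y+je)$.
\end{proof}

If $\nu$ has bidegree $(x,y)$, then the Riemann-Roch formula is
\begin{equation}\label{eq-RR}
\chi(\bv)=r\left((x+1)\left(y+1+\tfrac{ex}{2}\right)-\Delta\right).
\end{equation}
Thus a character is determined by $r$, $c_1$ and $\chi$.

\subsection{Prioritary sheaves}
By Serre duality, a torsion-free sheaf $\cV$ is prioritary if and only if $\Hom(\cV,\cV(K_X+F))=0$. The class $-K_X-F=2E+(e+1)F$ is effective and nonzero, so $\mu_H$-semistable sheaves are prioritary for every ample $H$. They form an open substack of $\cP_F(\bv)$, and they satisfy Bogomolov's inequality $\Delta\geq 0$ (see \cite{HuL}). Hence the last sentence of Theorem \ref{thm-main} follows from the rest.

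\begin{definition}
A bundle $\bigoplus\OO_{\PP^1}(a_i)$ is \emph{balanced} if the $a_i$ differ from each other by at most $1$. A sheaf on $X$ is \emph{balanced} if it is torsion-free and its restriction to a general fiber of $\pi$ is balanced.
\end{definition}

\begin{lemma}\label{lem-balanced}
Balanced sheaves are prioritary.
\end{lemma}
\begin{proof}
Since $(K_X+F)\cdot F=-2$, any map $\cV\to\cV(K_X+F)$ is zero on a general fiber. Its target is torsion-free, so the map is zero.
\end{proof}

The next result gives a meaning to the general sheaf. Its proof in \S\ref{sec-irred} is independent of \S\ref{sec-BN}.

\begin{theorem}[Walter \cite{Walter}]\label{thm-irred}
If $\bv$ has positive rank and $\cP_F(\bv)$ is nonempty, then $\cP_F(\bv)$ is irreducible.
\end{theorem}

\section{The Brill-Noether theorem}\label{sec-BN}

In this section, we compute the Betti numbers of the general sheaf and deduce Theorem \ref{thm-main}. Throughout, $\bv$ has rank $r>0$ and $\Delta\geq 0$, the bundle $\cW=\bigoplus L_i$ is its rounding, and $n=\chi(\cW)-\chi(\bv)$.

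\begin{theorem}\label{thm-formula}
The stack $\cP_F(\bv)$ is nonempty, and its general member $\cV$ satisfies
$$h^0(\cV)=\max\{0,\ h^0(\cW)-n\}.$$
If $\nu\cdot F\geq -1$, then moreover $h^2(\cV)=0$ and $h^1(\cV)=\max\{h^1(\cW),-\chi(\bv)\}$.
\end{theorem}

\subsection{Rounding the slope}
Each degree $L_i\cdot F$ is the floor or the ceiling of $\nu\cdot F$, and each $L_i\cdot E$ is the floor or the ceiling of $\nu\cdot E$. In particular, $\cW$ is balanced.

\begin{lemma}\label{lem-round}
We have $c_1(\cW)=c_1(\bv)$ and $n\geq 0$.
\end{lemma}
\begin{proof}
The first claim is Hermite's identity $\sum_{i=0}^{r-1}\lfloor (d+i)/r\rfloor=d$, for $d=c_1(\bv)\cdot F$ and $d=c_1(\bv)\cdot E$. For $i<j$, both degrees of $L_j-L_i$ are nonnegative, so $(L_j-L_i)^2\geq 0$. Hence
$$2r^2\Delta(\cW)=\Big(\sum_i L_i\Big)^2-r\sum_i L_i^2=-\sum_{i<j}(L_j-L_i)^2\leq 0,$$
and \eqref{eq-RR} gives $n=r(\Delta(\bv)-\Delta(\cW))\geq 0$.
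\end{proof}

\subsection{Elementary modifications}\label{ssec-mod}
Let $\PP\cW$ be the bundle of one-dimensional quotients of $\cW$. A set $\Gamma\subset\PP\cW$ of $n$ points, lying over distinct points $p_1,\ldots,p_n$ of $X$, defines an exact sequence
$$0\to\cV_\Gamma\to\cW\to\OO_{p_1}\oplus\cdots\oplus\OO_{p_n}\to 0.$$
The sheaf $\cV_\Gamma$ has character $\bv$. It agrees with $\cW$ on a general fiber, so it is prioritary by Lemma \ref{lem-balanced}. For every divisor $D$, we have $H^2(\cV_\Gamma(D))\cong H^2(\cW(D))$.

\begin{proof}[Proof of Theorem \ref{thm-formula}]
A general point of $\PP\cW$ imposes one condition on any given nonzero space of sections of $\cW$. Thus $h^0(\cV_\Gamma)=\max\{0,h^0(\cW)-n\}$ for general $\Gamma$. By Theorem \ref{thm-irred} and semicontinuity, $h^0(\cV)$ is at most this number.

For the opposite inequality, we may assume $h^0(\cW)>0$. Let $m\geq 0$ be the largest integer such that all sections of $\cW$ vanish on $mE$. Some summand of $\cW(-mE)$ has a section that does not vanish identically on $E$, so both of its degrees are nonnegative. The degrees of the other summands are then at least $-1$. By Lemma \ref{lem-line}, the bundle $\cW(-mE)$ has no higher cohomology. Hence $h^2(\cV(-mE))=0$ by comparison with $\cV_\Gamma$, and
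$$h^0(\cV)\geq h^0(\cV(-mE))\geq\chi(\cV(-mE))=\chi(\cW(-mE))-n=h^0(\cW)-n.$$

Finally, if $\nu\cdot F\geq -1$, then every $L_i\cdot F\geq -1$. Therefore $h^2$ vanishes for $\cW$, for $\cV_\Gamma$ and for $\cV$. Subtracting $\chi(\bv)=h^0(\cW)-h^1(\cW)-n$ from $h^0(\cV)$ gives the formula for $h^1(\cV)$.
\end{proof}

\subsection{Consequences of the formula}
It remains to inspect the summands of $\cW$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
(1) The first claim is part of Theorem \ref{thm-formula}. If $\nu\cdot F\leq -1$, then every $L_i\cdot F\leq -1$, so $h^0(\cW)=0$.

(2) All degrees of the $L_i$ are at least $-1$, so $h^1(\cW)=0$ and $h^1(\cV)=\max\{0,-\chi(\bv)\}$.

(3) Every $L_i\cdot E$ is negative, so $h^0(\cW(-E))=h^0(\cW)$. The character $\bv(-E)$ has rounding $\cW(-E)$ and the same $n$. Hence $h^0(\cV(-E))=h^0(\cV)$.

(4) If $\nu\cdot F\leq 0$, then \eqref{eq-RR} gives $\chi(\bv)<0$. So $\nu\cdot F>0$, and therefore $L_0\cdot F\geq 0$ and $L_0\cdot E\leq -2$. By Lemma \ref{lem-line}, $h^1(\cV)\geq h^1(L_0)>0$. Then $h^0(\cV)=\chi(\bv)+h^1(\cV)>0$.
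\end{proof}

\begin{remark}
The inequality $\nu\cdot F>-1$ in (4) has to be strict, because the semistable bundle $\OO_X(-E+bF)^2$ has no cohomology for any $b$. The converse statement in \cite[Theorem 1.1]{CH} should be read with this proviso, which appears in \cite[Corollary 3.10]{CH}.
\end{remark}

\begin{remark}
When $\nu\cdot F<-1$, the Betti numbers follow by duality, as in \cite{CH}. If $r\geq 2$, then the general prioritary sheaf is locally free by \cite{Walter}, a fact we use nowhere else. The Serre dual character has rounding $\cW^*(K_X)$ and the same $n$, so $h^2(\cV)=\max\{0,h^2(\cW)-n\}$. If $r=1$, then $\cV=\cW\te I_Z$ with $Z$ finite, and $h^2(\cV)=h^2(\cW)$.
\end{remark}

\section{Irreducibility}\label{sec-irred}

In this section, we prove Theorem \ref{thm-irred}. Walter's proof describes the general prioritary sheaf in terms of bundles on the base of the ruling. We only connect any two balanced sheaves by a chain of families, which is enough because the stack is smooth. The induction is modeled on the classical practice of splitting a line bundle off a highly twisted bundle on a curve (see \cite{Atiyah}). We use Fogarty's theorem \cite{Fogarty} that the Hilbert scheme of length $k$ subschemes of a smooth connected projective surface is connected.

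\begin{lemma}\label{lem-split}
Let $\cV$ be a balanced sheaf of rank $r\geq 2$, let $a=\lceil\nu\cdot F\rceil$, and let $L=\OO_X(aE+NF)$ with $N\gg 0$. Then there is an exact sequence
$$0\to\cK\to\cV\to L\te I_Z\to 0$$
with $Z$ finite and $\cK\oplus L$ balanced.
\end{lemma}
\begin{proof}
The sheaf $\cG=\sHom(\cV,L)$ is reflexive, hence locally free. Choose a dense open set $U\subset\PP^1$ over which $\cV$ is locally free and balanced on every fiber. On these fibers $\cG$ has summands of degrees $0$ and $1$ only, and degree $0$ occurs. For $N\gg 0$, the nonzero bundle $\pi_*\cG$ is globally generated. By base change, $H^0(\cG)$ then surjects onto the sections of $\cG$ on each fiber over $U$.

Let $\phi\in H^0(\cG)=\Hom(\cV,L)$ be general. Over $U$ it has finitely many zeros, since $\cG$ has rank at least $2$ and is generated there by its global sections. It does not vanish identically on any of the finitely many other fibers, since $h^0(\cG(-F))<h^0(\cG)$. So the image of $\phi$ is $L\te I_Z$ with $Z$ finite. On a fixed fiber over $U$, the bundle $\cV$ has a summand of degree $a$, so $\phi$ is a split surjection there. Thus, with $\cK=\ker\phi$, the sheaf $\cK\oplus L$ is balanced on that fiber, and hence on a general fiber.
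\end{proof}

Write $\cV\sim\cV'$ if $\cV$ and $\cV'$ are joined by a finite chain of flat families of balanced sheaves with connected bases. A balanced bundle on $\PP^1$ is determined by its rank and degree. Hence, if $\cV\sim\cV'$ and $\cV\oplus L$ is balanced, then $\cV\oplus L\sim\cV'\oplus L$.

\begin{proposition}\label{prop-connect}
If $\cV$ and $\cV'$ are balanced sheaves of the same character, then $\cV\sim\cV'$.
\end{proposition}
\begin{proof}
We use induction on $r$. For $r=1$, this is Fogarty's theorem. For $r\geq 2$, apply Lemma \ref{lem-split} to $\cV$ and $\cV'$ with the same $L$. Scaling the extension class to zero gives
$$\cV\sim\cK\oplus(L\te I_Z).$$
By Fogarty's theorem, we may replace $Z$ by a set of distinct points at which $\cK$ is locally free. The surjections $\cK\oplus L\to\OO_Z$ form an open subset of a vector space, and their kernels form a flat family of balanced sheaves. One kernel is $\cK\oplus(L\te I_Z)$. Another is $\cK_1\oplus L$, where $\cK_1$ is the kernel of a surjection $\cK\to\OO_Z$. Thus $\cV\sim\cK_1\oplus L$, and likewise $\cV'\sim\cK_1'\oplus L$. The balanced sheaves $\cK_1$ and $\cK_1'$ have the same character and rank $r-1$, so $\cK_1\sim\cK_1'$ by induction.
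\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-irred}]
If $\cV$ is prioritary, then
$$\Ext^2(\cV,\cV)^*=\Hom(\cV,\cV(K_X))\subset\Hom(\cV,\cV(K_X+F))=0.$$
So $\cP_F(\bv)$ is smooth, and it suffices to show that it is connected. By Lemma \ref{lem-balanced} and Proposition \ref{prop-connect}, we need only deform $\cV$ to a balanced sheaf. This step is standard (compare \cite[Lemma 4]{Walter}). Choose a fiber $F$ along which $\cV$ is locally free. Since $\Ext^2(\cV,\cV(-F))=0$, the map
$$\Ext^1(\cV,\cV)\to\Ext^1(\cV,\cV|_F)=\Ext^1_F(\cV|_F,\cV|_F)$$
is surjective. Hence restriction to $F$ is a smooth, and so open, map from a neighborhood of $\cV$ to the stack of bundles on $\PP^1$. Balanced bundles are dense in that stack.
\end{proof}

\section{Gaeta-type resolutions}\label{sec-gaeta}

In this section, we resolve the general sheaf by line bundles. The outline follows \cite[\S 4]{CH}, and the simplification lies in the explicit choice of $L$.

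\begin{theorem}[{\cite[Theorem 4.2]{CH}}]\label{thm-gaeta}
Let $\bv$ have positive rank and $\Delta\geq\max\{0,(2-e)/8\}$. Then there is a line bundle $L$ such that the general $\cV\in\cP_F(\bv)$ has a resolution
$$0\to L(-E-(e+1)F)^\alpha\to L(-E-eF)^\beta\oplus L(-F)^\gamma\oplus L^\delta\to\cV\to 0.$$
\end{theorem}

We need a standard way of producing prioritary cokernels (compare \cite{CHweak}).

\begin{lemma}\label{lem-coker}
Let $A$ and $B$ be vector bundles with $r(A)<r(B)$ and $\sHom(A,B)$ globally generated. Suppose $\Ext^1(A,B(-F))=\Ext^2(B,B(-F))=0$. Then a general map $A\to B$ is injective with prioritary cokernel.
\end{lemma}
\begin{proof}
A general map drops rank in codimension at least $2$. So it is injective, and its cokernel $\cV$ is locally free off a finite set. Since $\cV$ has projective dimension at most $1$, it is torsion-free. The two vanishings give $\Ext^2(\cV,B(-F))=0$, and this group surjects onto $\Ext^2(\cV,\cV(-F))$.
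\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gaeta}]
Let $(x,y)$ be the bidegree of $\nu$, and put $s=x+1$ and $t=y+1+ex/2$. After twisting $\bv$ by a multiple of $E$ and then by a multiple of $F$, we may assume
$$0<s\leq 1\qquad\text{and}\qquad \Delta/s\leq t<\Delta/s+1.$$
We show that $L=\OO_X$ then works. By \eqref{eq-RR}, the integers
\begin{align*}
\alpha&=-\chi(\bv(-E-F))=r\left(\Delta+(1-s)(t-1+e/2)\right),\\
\beta&=-\chi(\bv(-E))=r\left(\Delta+(1-s)(t+e/2)\right),\\
\gamma&=-\chi(\bv(-F))=r\left(\Delta-s(t-1)\right),\\
\delta&=\chi(\bv)=r(st-\Delta)
\end{align*}
are nonnegative. This is clear except for $\alpha$, where we use $s\alpha/r\geq\Delta-s(1-s)(1-e/2)$ and $s(1-s)\leq 1/4$.

Let $A$ and $B$ be the first two terms of the proposed resolution. The four line bundles in them have bidegrees $(-1,-1)$, $(-1,0)$, $(0,-1)$ and $(0,0)$. On these line bundles, the four functionals defining $\alpha,\beta,\gamma,\delta$ have the diagonal matrix with entries $-1,1,1,1$. As $K(X)$ has rank $4$, it follows that $\bv=\ch B-\ch A$. By Lemmas \ref{lem-line} and \ref{lem-coker}, some $\cV\in\cP_F(\bv)$ has the desired resolution.

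This property is open. Indeed, by Lemma \ref{lem-line} there are no higher $\Ext$ groups among the four line bundles. So $\Ext^i(B,\cV)=0$ for $i>0$, and the surjection $B\to\cV$ extends to the nearby members of any flat family. The nearby kernels are isomorphic to $A$ because $\Ext^1(A,A)=0$. Theorem \ref{thm-irred} completes the proof.
\end{proof}

\section{Globally generated bundles}\label{sec-gg}

In this section, $\bv$ has positive rank, $\Delta\geq 0$, and $c=c_1(\bv)$ is nef. We decide when the general sheaf is globally generated.

\begin{theorem}[{\cite[Theorems 5.1 and 5.2]{CH}}]\label{thm-gg}
The general $\cV\in\cP_F(\bv)$ is globally generated exactly in the following cases.
\begin{enumerate}
\item $c^2=0$ and $\Delta=0$.
\item $c^2>0$ and $\chi(\bv)\geq r+2$.
\item $c^2>0$, $\chi(\bv)=r+1$ and $\chi(\OO_X(-c))=0$.
\end{enumerate}
\end{theorem}

By \eqref{eq-RR}, the last equation in (3) holds precisely when $c\cdot F=1$, when $e=0$ and $c\cdot E=1$, or when $e=1$ and $c=2E+2F$. Together with $\chi(\bv(-F))=\chi(\bv)-r-c\cdot F$, and the same identity for $E$ when $e=0$, this converts our list into those of \cite{CH}.

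Among sheaves without higher cohomology, global generation is an open condition. So in each case it suffices to find one globally generated sheaf in $\cP_F(\bv)$ without higher cohomology. The summands of the rounding $\cW$ are now nef, so $\cW$ itself is globally generated and has no higher cohomology.

\subsection{General position}
We use the general position theorem. \emph{If $Y\subset\PP^N$ is an irreducible nondegenerate complex variety of dimension $d<N$, then a general linear subspace of codimension $d$ meets $Y$ transversely in at least $N-d+1$ points, any $N-d+1$ of which are linearly independent.} See \cite[Chapter III, \S 1]{ACGH} for curves; the general case follows by taking hyperplane sections \cite[Proposition 18.10]{Harris}. For $r=1$, the next argument is the classical use of this theorem to control the base points of a linear system.

\begin{proposition}\label{prop-gg}
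If $c^2>0$ and $\chi(\bv)\geq r+2$, then some sheaf $\cV_\Gamma$ as in \S\ref{ssec-mod} is globally generated and has no higher cohomology.
\end{proposition}
\begin{proof}
We may assume $n\geq 1$. The sections of $\cW$ define a morphism $f:\PP\cW\to\PP^N$ with $N=\chi(\cW)-1$, which embeds each fiber of $\PP\cW\to X$ linearly. Since $c^2>0$, we have $L_{r-1}\cdot F\geq 1$, and also $L_{r-1}\cdot E\geq 1$ if $e=0$. So $L_{r-1}$ is a nef twist of $\OO_X(E+eF)$ if $e>0$, and of $\OO_X(E+F)$ if $e=0$. Its sections therefore map $X$ birationally. It follows that $f$ is birational onto its image, which has dimension $r+1$.

A general linear subspace $\Lambda\subset\PP^N$ of codimension $r+1$ has dimension
$$N-r-1=n+\chi(\bv)-r-2\geq n.$$
By the general position theorem, $f^{-1}(\Lambda)$ is a finite reduced scheme with at least $n+1$ points, any $n+1$ of which have independent images. These points lie over distinct points of $X$, since otherwise $f^{-1}(\Lambda)$ would contain a line. Let $\Gamma$ consist of $n$ of them. They impose independent conditions on $H^0(\cW)$, so $\cV_\Gamma$ has no higher cohomology. The span of $f(\Gamma)$ lies in $\Lambda$ and contains the image of no other point of $f^{-1}(\Lambda)$. Hence the linear system $H^0(\cV_\Gamma)$ on $\PP\cW$ has base scheme exactly $\Gamma$.

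If $p\in X$ is not below a point of $\Gamma$, then these sections have no common zero over $p$, so they generate $\cV_\Gamma$ at $p$. Suppose $p$ is below $q\in\Gamma$. Choose coordinates $z_1,z_2$ at $p$ and a local frame $w_1,\ldots,w_r$ of $\cW$ such that the quotient $q$ kills $w_2,\ldots,w_r$. Near $p$, the sheaf $\cV_\Gamma$ is generated by $z_1w_1,z_2w_1,w_2,\ldots,w_r$. Division by $w_1$ turns these generators into coordinates on $\PP\cW$ at $q$, and so it identifies $\cV_\Gamma/\mathfrak m_p\cV_\Gamma$ with $\mathfrak m_q/\mathfrak m_q^2$. The global sections span the latter space because the base scheme is reduced at $q$. By Nakayama's lemma, they generate $\cV_\Gamma$ at $p$.
\end{proof}

\subsection{The remaining cases}
The other characters are handled directly, much as in \cite[\S 5]{CH}.

\begin{proof}[Proof of Theorem \ref{thm-gg}]
Suppose $c^2=0$. Then $c$ is a multiple of the fiber class of a ruling $\rho:X\to\PP^1$, and $\cW$ is pulled back along $\rho$. If $\Delta=0$, then $n=0$ and $\cW$ is the required sheaf. Conversely, a globally generated $\cV$ is trivial on a general fiber of $\rho$, where it has degree $0$. Thus $\rho_*\cV$ is a bundle of rank $r$, the surjection $\rho^*\rho_*\cV\to\cV$ is an isomorphism, and $\Delta=0$.

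Suppose $c^2>0$ and the general $\cV$ is globally generated. Then $\chi(\bv)=h^0(\cV)$ by Theorem \ref{thm-main}, and this number exceeds $r$ since $\cV$ is not trivial. If it equals $r+1$, then the kernel of the evaluation map is reflexive of rank $1$, so we have
\begin{equation}\label{eq-eval}
0\to\OO_X(-c)\to\OO_X^{r+1}\to\cV\to 0.
\end{equation}
This forces $\chi(\OO_X(-c))=0$. Hence (2) or (3) holds.

Case (2) is sufficient by Proposition \ref{prop-gg}. In case (3), define $\cV$ by a general sequence \eqref{eq-eval}. It is globally generated of character $\bv$, and it is prioritary by Lemmas \ref{lem-line} and \ref{lem-coker}. Both degrees of $K_X+c$ are at least $-1$, so $\OO_X(K_X+c)$ has no higher cohomology. Its Euler characteristic is $\chi(\OO_X(-c))=0$, so it has no cohomology at all. By Serre duality the same holds for $\OO_X(-c)$, and therefore $\cV$ has no higher cohomology.
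\end{proof}

\end{document}
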